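\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Kasner exponents and critical scaling in the interior of charged black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inside a spherically symmetric charged black hole the Cauchy horizon can contract to $r=0$ and meet a spacelike singularity. Near the junction the angular Kasner exponent is known to be of order $1/v$, with $v$ advanced time. We impose Price's Law and the blueshift on an interior light ray, prove that the nonlinear Einstein-Maxwell-Scalar solution becomes self-similar at the junction, and compute it. The exponent is $2/(\alpha v)$, where $\alpha$ is an explicit function of the inner surface gravity $\kappa$ and the Price power $p$ alone. For $p=4$, $\alpha\approx6.81\kappa$. We then analyze the transition between two-sided black holes with and without a spacelike singularity. Below threshold the two branches of the Cauchy horizon meet on a sphere whose radius vanishes with critical exponent $1/2$. Above threshold, for tails of equal sign, they are joined by a singularity which is spacelike and Kasner along its entire length. Its largest angular exponent vanishes with the new critical exponent $1/(2p-1)$, which is $1/7$ for $p=4$.
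\end{abstract}

\maketitle

\section{Introduction}

How much can be said about the singularity inside a black hole without knowing how the black hole was made? The interior never forgets its initial data. Nevertheless, its late time behavior is driven by two effects which are insensitive to them. Backscattering in the exterior sends in a tail of radiation which falls off like $v^{-p}$ \cite{Price}, and the inner horizon, with surface gravity $\kappa$, blueshifts this tail by a factor $e^{\kappa v}$. For spherically symmetric charged black holes coupled to a real massless scalar field both effects are well established. Generically $p=4$ on the event horizon \cite{Gautam}, and the Cauchy horizon (CH) at $v=\infty$ is a null singularity \cite{PI,Ori,Daf05,LukOh}.

Black holes in this model are two-sided, so the CH has two branches. Near the Reissner-Nordstr\"om solution the branches meet on a sphere of positive radius and there is no other singularity \cite{Daf14}. With large perturbations each branch can instead contract to $r=0$, where a spacelike singularity begins \cite{BS,Burko}. Chesler, Narayan and Curiel \cite{CNC} proposed a late time approximation for the region near this junction, and Chesler \cite{Chesler} tested it numerically. According to these papers, inside a critical radius $r_{\rm c}\sim v^{1/2-p}$ the scalar field grows like $\sqrt v\log r$, and the Kasner exponents and the Kretschmann scalar behave like
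\begin{equation}\label{old}
p_1\approx1-\frac{4}{\alpha v},\qquad p_2=p_3\approx\frac{2}{\alpha v},\qquad K\sim r^{-2\alpha v}e^{2\kappa v}.
\end{equation}
The constant $\alpha>0$ was left undetermined.

The strongest rigorous result we know of is due to Van de Moortel \cite{VdM1,VdM2}. He assumes upper and lower bounds of order $v^{-p}$ on the tail, with $p>1$, together with a bound on its derivative. He proves that the singularity is spacelike near the junction and that $p_2$ lies between two positive multiples of $1/v$. His theorem allows charged and massive scalars, and he constructs asymptotically flat examples. It leaves open whether $vp_2$ has a limit, and whether that limit depends on the initial data.

Less is known about the transition between the two types of interior. Simulations indicate that the smallest interior radius vanishes at threshold with a critical exponent close to $1/2$ \cite{Shao,Xin}. See also Ref.~\cite{Yang} on the linear response of the area. We know of no description of the singularity which appears just beyond the threshold. (Kasner exponents also scale at the onset of scalar hair in static black holes \cite{HeLiu}, but no tails are involved there.)

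In this paper we address both problems for the full nonlinear equations. Our first result is that, for every $p>1/2$, $vp_2\to2/\alpha$ at the junction, with
\begin{equation}\label{alpha}
\alpha=\frac{2\kappa}{\pi(2p-1)}\left[\frac{\Gamma(\delta)}{\Gamma(\delta+\frac12)}\right]^2,\qquad\delta\equiv\frac1{4p-2}.
\end{equation}
Neither the amplitude of the tail nor any other feature of the data enters. For $p=2,3,4$ this gives $\alpha/\kappa\approx3.59,\ 5.20,\ 6.81$. We also find the profile of the scalar field and the leading behavior of $\log K$ at every radius. The latter corrects the last relation in (\ref{old}).

Our second result concerns a family of data which crosses the threshold transversally at parameter value $s=0$. Let $r_{\rm b}$ be the radius of the sphere where the two branches of the CH meet. We prove
\begin{equation}\label{crit}
r_{\rm b}\propto|s|^{1/2}\quad\text{below threshold},\qquad\max p_2\propto|s|^{1/(2p-1)}\quad\text{above threshold}.
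\end{equation}
The second law assumes that the tails on the two sides have the same sign. In that case the whole $r=0$ boundary is spacelike, and we compute its Kasner exponents from one end to the other.

As in Ref.~\cite{Chesler} and the local theorem of Ref.~\cite{VdM1}, Price's Law and the blueshift are imposed as boundary conditions inside the black hole. Several of our tools have antecedents. The approximate wave equation of Refs.~\cite{CNC,Chesler} is the Euler-Poisson-Darboux equation of colliding plane waves, whose solutions and Kasner exponents are given by Abel integrals \cite{Szekeres,Yurtsever,HE}. Sign preservation in the trapped region was exploited in Ref.~\cite{Daf05}. The lower bound $r\gtrsim v^{1/2-p}$ beneath the CH appears in Ref.~\cite{VdM1}, and local Kasner asymptotics for this system were established in Ref.~\cite{Li}. We derive the versions we need.

The paper is organized as follows. Sec.~\ref{sec:system} contains the equations and our assumptions. In Sec.~\ref{sec:late} we solve the late time approximation, prove that it holds down to $r=0$, and obtain (\ref{alpha}). In Sec.~\ref{sec:threshold} we derive (\ref{crit}). We close in Sec.~\ref{sec:disc} with a discussion of what remains open.

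\section{The Einstein-Maxwell-Scalar system}
\label{sec:system}

We work in double null coordinates, both increasing to the future,
\begin{equation}
ds^2=-\Omega^2du\,dv+r^2dS^2,
\end{equation}
with $dS^2$ the metric of the unit sphere. Let $Q$ be the charge, and let $\phi=\sqrt{4\pi}\,\Psi$ with $\Psi$ the canonically normalized scalar. The equations of motion are \cite{Daf14,LukOh}
\begin{subequations}
\begin{align}
\partial_u\partial_vr^2&=\tfrac12\Omega^2\left(Q^2/r^2-1\right),\label{req}\\
2r^2\partial_u\partial_v\phi&=-\partial_ur^2\,\partial_v\phi-\partial_vr^2\,\partial_u\phi,\label{wave}\\
\partial_u(\Omega^{-2}\partial_ur)&=-r\Omega^{-2}(\partial_u\phi)^2,\label{rayu}\\
\partial_v(\Omega^{-2}\partial_vr)&=-r\Omega^{-2}(\partial_v\phi)^2.\label{rayv}
\end{align}
\end{subequations}
In the trapped region the remaining Einstein equation follows from these. The Bondi-Sachs functions of Ref.~\cite{Chesler} are $V=\partial_vr$ and $e^{2B}=\Omega^2/(2|\partial_ur|)$.

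Smooth data are given on an outgoing ray $u=u_0$ and an infalling ray $v=v_0$, with $u_0,v_0\ge1$. We assume both rays are trapped, meaning $\partial_ur<0$ and $\partial_vr<0$. By (\ref{rayu}) and (\ref{rayv}) the whole development is then trapped. We use two standard facts. Solutions depend smoothly on the data in compact regions. Also, a solution can be continued through any point with finite $u,v$ in whose past $r$ is bounded away from zero \cite{Daf05,Kommemi}. (The latter criterion requires the past to have finite volume, which here follows from (\ref{rayu}).) In particular, a ray can end at finite $u,v$ only by reaching $r=0$.

It is convenient to differentiate along the rays with respect to $t\equiv-\log r$,
\begin{equation}
D_-\equiv-\frac{r}{\partial_ur}\partial_u,\qquad D_+\equiv-\frac{r}{\partial_vr}\partial_v,
\end{equation}
and to introduce the coordinate independent quantities
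\begin{equation}
X\equiv D_-\phi,\qquad Y\equiv D_+\phi,\qquad N\equiv\frac{\Omega^2}{4\,\partial_ur\,\partial_vr},\qquad h\equiv N\left(1-\frac{Q^2}{r^2}\right).
\end{equation}
Note $X=-\partial\phi/\partial\log r$ at fixed $v$, and $(\nabla r)^2=-1/N$. The equations of motion become
\begin{subequations}
\begin{gather}
D_+X=Y-(1+h)X,\qquad D_-Y=X-(1+h)Y,\label{XY}\\
D_+\log|\partial_ur^2|=D_-\log|\partial_vr^2|=h,\label{geo}\\
D_-\log N=-1-X^2-h,\qquad D_+\log N=-1-Y^2-h.\label{Neq}
\end{gather}
\end{subequations}
The late time approximation of Refs.~\cite{CNC,Chesler} amounts to dropping $h$.

What do we assume about the data? The outgoing ray extends to $v=\infty$ with limiting radius $r_R>0$, and on it
\begin{equation}\label{bc}
r\,\partial_v\phi=Av^{-p}[1+o(1)],\qquad\partial_v\log\frac{\Omega^2}{|\partial_ur|}=-\kappa+o(1),
\end{equation}
with $A\ne0$, $\kappa>0$ and $p>1/2$. These are the two boundary conditions of Ref.~\cite{Chesler}, placed on a null ray. By the symmetry $\phi\to-\phi$ we may take $A>0$.

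The conditions (\ref{bc}) fix the decay of
\begin{equation}
W(v)\equiv r(u_0,v)^2-r_R^2.
\end{equation}
Indeed, (\ref{req}) shows that $\partial_v\log|\partial_ur^2|$ is exponentially small on $u=u_0$, so $\partial_v\log(r\Omega^2)=-\kappa+o(1)$ there. Eq.~(\ref{rayv}) reads $\partial_v(|\partial_vr|/\Omega^2)=(r\partial_v\phi)^2/(r\Omega^2)$, and its integral is dominated by the upper endpoint. Therefore
\begin{equation}\label{W}
W'=-\frac{2A^2}{\kappa}v^{-2p}[1+o(1)],\qquad W=wv^{1-2p}[1+o(1)],\qquad w\equiv\frac{2A^2}{\kappa(2p-1)}.
\end{equation}
We define $r_{\rm c}\equiv\sqrt W$, in agreement with Ref.~\cite{Chesler}. We also define $u_*$ to be the supremum of those $u$ for which the outgoing ray reaches $v=\infty$ with $r>0$. Thus $u_*$ labels the end of the CH.

For the infalling ray we consider two settings.

\textit{Setting I: the junction.} The infalling ray is a finite segment $u_0\le u\le u_1$ carrying arbitrary smooth trapped data, and $u_*<u_1$. We set $U(u)\equiv r(u,v_0)^2$. As we shall see, $r(u_*,v_0)>0$. Hence this setting covers the case treated in Ref.~\cite{Chesler}, where the infalling ray runs regularly into $r=0$.

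\textit{Setting II: the threshold.} The infalling ray extends to $u=\infty$ with limiting radius $r_L>0$. It obeys the mirror image of (\ref{bc}), with the same $p$ and with constants $\tilde A\neq0$ and $\tilde\kappa>0$. We set $U(u)\equiv r(u,v_0)^2-r_L^2$. Other mirror image quantities carry a tilde, and $v_*$ is the mirror image of $u_*$. The data depend smoothly on a parameter $s$, and we assume:
\begin{itemize}
\item the $o(1)$ terms are uniform in $s$, the constants $A,\tilde A,\kappa,\tilde\kappa$ are continuous in $s$, and $r_R,r_L$ are differentiable in $s$;
\item along the two rays, the $s$ derivatives of $r^2$, of $\log\Omega^2$, and of the tangential derivatives of $r^2$ and $\phi$ grow at most polynomially, uniformly in $s$;
\item the $s=0$ solution is \textit{critical}, meaning that $u_*=\infty$ and $r\to0$ as $u,v\to\infty$.
\end{itemize}
Families of this type are constructed in Sec.~\ref{sec:examples}.

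Throughout, $T\equiv u+v$. The letters $c$ and $C$ denote positive constants, independent of $s$, whose values may change from line to line.

\section{Late time approximation}
\label{sec:late}

\subsection{Self-similar solutions}

Suppose for the moment that $h=0$. Then $\partial_vr^2=W'$ everywhere, so $D_\pm r^2=-2r^2$, $D_-W=0$ and $D_+W=-2r^2$. Consider the ansatz
\begin{equation}
X=\sigma F(z),\qquad Y=\sigma G(z),\qquad z\equiv\frac{r^2}{W},\qquad\sigma\equiv\beta W^{-\delta},
\end{equation}
with $\beta$ constant. Eqs.~(\ref{XY}) reduce to
\begin{equation}\label{ode}
2z\left[(z-1)F'+\delta F\right]=G-F=2zG'.
\end{equation}
A solution is
\begin{equation}\label{FG}
F=\frac12\int_0^\infty\frac{(1+z\tau)^{-\delta}\,d\tau}{\tau^{1/2}(1+\tau)^{3/2}},\qquad G=F+\delta zI,\qquad I\equiv\int_0^\infty\frac{(1+z\tau)^{-\delta-1}\,d\tau}{\tau^{1/2}(1+\tau)^{1/2}}.
\end{equation}
The first equality in (\ref{ode}) follows by differentiating under the integral. The second is $G'=\delta I/2$. It follows after an integration by parts, which gives $zI'=-\frac12\int_0^\infty(1+z\tau)^{-\delta-1}\tau^{-1/2}(1+\tau)^{-3/2}d\tau$.

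The function $F$ decreases from $F(0)=1$ to $0$ and satisfies $-\delta F\le zF'\le0$. The function $G$ increases from $G(0)=1$. Rescaling $\tau\to\tau/z$ in $I$ shows that as $z\to\infty$,
\begin{equation}
G=g\sqrt z\,[1+o(1)],\qquad g\equiv\sqrt\pi\,\frac{\Gamma(\delta+\frac12)}{\Gamma(\delta)}.
\end{equation}

We now match to the data. On $u=u_0$ we have $z\to\infty$ at late times, and (\ref{bc}) and (\ref{W}) give
\begin{equation}\label{Ydata}
Y=\frac{2r^2\partial_v\phi}{|W'|}=\sqrt{\frac{2\kappa vz}{2p-1}}\,[1+o(1)].
\end{equation}
This agrees with $\sigma G$ if and only if $\sigma^2=\alpha v[1+o(1)]$ with $\alpha g^2=2\kappa/(2p-1)$, which is Eq.~(\ref{alpha}). By (\ref{W}) the required growth of $\sigma$ is achieved by choosing $\delta=1/(4p-2)$ and
\begin{equation}
\beta=\sqrt\alpha\,w^\delta.
\end{equation}
In Setting II we add the mirror image solution, with $\tilde\sigma=\tilde\beta U^{-\delta}$. Our candidate is therefore
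\begin{equation}\label{hat}
\hat X\equiv\sigma F(r^2/W)+\tilde\sigma G(r^2/U),\qquad\hat Y\equiv\sigma G(r^2/W)+\tilde\sigma F(r^2/U).
\end{equation}
In Setting I the $\tilde\sigma$ terms are omitted. Whenever we use (\ref{hat}) in Setting II we assume $\tilde A>0$, so that all terms are positive. From here on $h$ is retained, and $r$ in (\ref{hat}) is the radius of the exact solution.

\subsection{The region away from $r=0$}
\label{sec:outer}

By (\ref{rayu}), $\Omega^2/|\partial_ur|$ cannot increase along infalling rays. By (\ref{bc}) it is therefore at most $e^{-\kappa v[1+o(1)]}$ everywhere. Integrating (\ref{req}) along an infalling ray, with $r$ as the variable of integration, we obtain
\begin{equation}\label{apriori}
|\partial_vr^2-W'(v)|\le r^{-1}e^{-\kappa v[1+o(1)]}.
\end{equation}
The exponential factor depends only on the data on $u=u_0$. Choose $v_1$ such that the right side is below $|W'|/2$ whenever $v\ge v_1$ and $r^2\ge W/2$. Two rules for outgoing rays follow.

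(i) A ray which reaches $v=\infty$ with $r>0$ has $r^2>W/2$ for all $v\ge v_1$. The inequality certainly holds at large $v$. If it holds after a given time, then integrating back from infinity gives $r^2\ge r^2|_{v=\infty}+W/2$ at that time. Hence it cannot fail.

(ii) A ray with $r^2>2W(v)$ at some time $v\ge v_1$ reaches $v=\infty$ with $r>0$. As long as $r^2\ge W/2$, its subsequent loss of $r^2$ is at most $\frac32W(v)$, and this keeps $r^2>W/2$.

By (i) and the monotonicity of $r$,
\begin{equation}\label{lower}
r^2\ge c\,T^{1-2p}\qquad\text{for }u\le u_*.
\end{equation}
In particular, if $u_*$ is finite the ray $u=u_*$ extends to $v=\infty$. By (ii), reaching $v=\infty$ with $r>0$ is an open condition on $u$. Hence $r(u_*,\infty)=0$.

Next let $\gamma=\kappa/5$ in Setting I, and $\gamma=\min(\kappa,\tilde\kappa)/5$, evaluated at $s=0$, in Setting II. We claim there is a $T_1$ such that
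\begin{equation}\label{outer}
N\le r^4e^{-2\gamma T}\qquad\text{whenever }T\ge T_1\text{ and }r\ge T^{-2p}.
\end{equation}
If $v\ge T/2$, then (\ref{apriori}) gives $|\partial_vr^2|\ge|W'|/2$ at such points. Thus $N\le e^{-\kappa v[1+o(1)]}$, which implies (\ref{outer}). In Setting I this case covers all large $T$. In Setting II the case $u\ge T/2$ is the mirror image.

We enlarge $T_1$ so that (\ref{lower}), even with $c$ halved, implies $r>T^{-2p}$ for $T\ge T_1$. Note (\ref{lower}) holds throughout the critical solution. Given any $T_2$, continuity then allows us to arrange that
\begin{equation}\label{early}
\text{the solution is regular for }T\le T_2,\text{ with }r>T^{-2p}\text{ for }T_1\le T\le T_2.
\end{equation}
In Setting I this is done by moving $u_1$ close to $u_*$, and in Setting II by taking $|s|$ small.

\subsection{Comparison with the exact solution}

How can the exact solution be compared with $(\hat X,\hat Y)$, when both become large? The key is that the coupling in (\ref{XY}) is positive. Suppose that on a closed null rectangle
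\begin{equation}\label{lin}
D_+x=y-(1+h)x+f_+,\qquad D_-y=x-(1+h)y+f_-,
\end{equation}
with $|h|\le Hr^2$ and $f_\pm\ge-M_1r^2$. Suppose also that $x\ge-M_0$ on the initial infalling side and $y\ge-M_0$ on the initial outgoing side, with $M_0,M_1\ge0$. Let $r_0$ be the radius at the past corner. Then throughout the rectangle
\begin{equation}\label{maxp}
x,\ y\ \ge\ -(M_0+M_1r_0^2)\,e^{Hr_0^2}.
\end{equation}

To see this, first take $M_0=M_1=0$. Integrating factors turn (\ref{lin}) into a Volterra system with positive kernel and nonnegative source. Its iterative solution converges and is nonnegative. In general, add
\begin{equation}
k=\left[M_0+M_1(r_0^2-r^2)\right]e^{H(r_0^2-r^2)}
\end{equation}
to both $x$ and $y$. Since $D_\pm k\ge M_1r^2+|h|k$, this reduces the problem to the previous case.

Fix $C_0>1$ such that $N<C_0r^4e^{-\gamma T}$ for $T\le T_1$. We call a region \textit{controlled} if it contains the past of each of its points and satisfies
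\begin{equation}\label{control}
N\le C_0r^4e^{-\gamma T}.
\end{equation}
By (\ref{outer}), a region which contains its past and has $r\ge T^{-2p}$ for $T\ge T_1$ is controlled. In any controlled region
\begin{equation}\label{cons}
|h|\le Cr^2e^{-\gamma T},\qquad\log\frac{\partial_vr^2}{W'}=O(e^{-\gamma v}),\qquad\log\frac{\partial_ur^2}{U'}=O(e^{-\gamma u}),\qquad\frac{\Omega^2}{r^2}+|\partial_u\partial_vr^2|\le Ce^{-\gamma T}.
\end{equation}
The first bound is immediate. The next two follow by integrating (\ref{geo}), and the last follows from $\Omega^2=N\,\partial_ur^2\,\partial_vr^2/r^2$ and (\ref{req}). Applying (\ref{maxp}) to $\pm(X,Y)$ in the past of a point also gives
\begin{equation}\label{poly}
|X|+|Y|\le CT^p.
\end{equation}
The bounds (\ref{cons}) and (\ref{poly}) hold for either sign of $\tilde A$.

Now insert $(\hat X,\hat Y)$ into (\ref{lin}). There are two kinds of source. The first is $h\hat X$ or $h\hat Y$. The second arises because $D_+W=-2r^2[1+O(e^{-\gamma v})]$ differs slightly from $-2r^2$. At fixed $r$ we have $|\partial_W(\sigma F)|\le\delta\sigma/W$, so this source is $O(r^2e^{-\gamma v}\sigma/W)$. Its mirror image is bounded in the same way. In each case an exponential multiplies a function of polynomial growth, and hence $|f_\pm|\le Cr^2$.

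Let $0<\epsilon<1$. By (\ref{Ydata}), $|Y-\hat Y|\le\epsilon\hat Y+C_\epsilon$ on $u=u_0$. Likewise $|X-\hat X|\le\epsilon\hat X+C_\epsilon$ on $v=v_0$. Applying (\ref{maxp}) to $(X,Y)-(1-\epsilon)(\hat X,\hat Y)$ and to $(1+\epsilon)(\hat X,\hat Y)-(X,Y)$, we conclude that in any controlled region
\begin{equation}\label{main}
|X-\hat X|\le\epsilon\hat X+C_\epsilon,\qquad|Y-\hat Y|\le\epsilon\hat Y+C_\epsilon.
\end{equation}
The constant $C_\epsilon$ does not depend on the region.

\subsection{Validity down to $r=0$}
\label{sec:boot}

We now show that if (\ref{early}) holds with $T_2$ large enough, then the entire development is controlled. Consider the set of points in whose past (\ref{control}) holds strictly. This set is open and nonempty. It therefore suffices to show that (\ref{control}) is strict at every point $q$ of a controlled region.

If $T\le T_1$ at $q$, this is true by the choice of $C_0$. If $T\ge T_1$ and $r\ge T^{-2p}$, it follows from (\ref{outer}). Otherwise $T>T_2$ and $r<T^{-2p}$. Follow the infalling ray backwards from $q$ until it first meets $r=T^{-2p}$, at a point $q'$. By (\ref{early}), and because $r\ge r_R$ on $u=u_0$, the point $q'$ exists and has $T>T_2$.

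On the segment from $q'$ to $q$ we have $r^2/W\le CT^{-2p-1}$. For large $T_2$ this gives $F(r^2/W)\ge1/2$, and so $\hat X\ge c\sqrt T$. Eq.~(\ref{main}) with $\epsilon=1/2$ then gives $X\ge2$, while (\ref{cons}) gives $|h|\le1$. By (\ref{Neq}),
\begin{equation}
D_-\log(N/r^4)=3-X^2-h\le0
\end{equation}
on the segment. Moreover, the segment is short. It starts with $r^2=T^{-4p}$, and $|\partial_ur^2|\ge cT^{-2p}$ along it, so $u$ changes by at most $1$. Using (\ref{outer}) at $q'$, we find that at $q$
\begin{equation}
N/r^4\le e^{-2\gamma(T-1)}<e^{-\gamma T}.
\end{equation}
This is the required strict inequality.

Thus (\ref{cons}) and (\ref{main}) hold all the way to $r=0$. In particular, in Setting I the exact solution satisfies
\begin{equation}\label{profile}
X=\sqrt{\alpha v}\left[F(r^2/r_{\rm c}^2)+o(1)\right],\qquad Y=\sqrt{\alpha v}\;G(r^2/r_{\rm c}^2)\,[1+o(1)],
\end{equation}
as $v\to\infty$, uniformly in $r$.

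\subsection{Singularities}
\label{sec:sing}

Suppose $u_*$ is finite. By (\ref{cons}), on bounded sets both $\partial_ur^2$ and $\partial_vr^2$ lie between negative constants, and the bounds on $\partial_ur^2$ are uniform in $v$. Since $r(u_*,\infty)=0$, each ray $u>u_*$ reaches $r=0$ at a finite time $v_S(u)$. Take two nearby rays $u<u'$. The value of $r^2$ at $(u,v_S(u'))$ is comparable both to $u'-u$ and to $v_S(u)-v_S(u')$. Hence $v_S$ is strictly decreasing, with slope locally bounded away from zero and infinity. In other words, the $r=0$ boundary is a spacelike curve $S$. Along it $v\to\infty$ as $u\to u_*$.

Fix a point $P=(u_P,v_P)$ of $S$, and label its past by
\begin{equation}
a(u)\equiv r(u,v_P)^2,\qquad b(v)\equiv r(u_P,v)^2.
\end{equation}
Integrating (\ref{geo}) toward the two rays through $P$, and then integrating $\partial_ur^2$ in $u$, we find
\begin{equation}\label{ab}
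\log\frac{\partial_ur^2}{a'},\quad\log\frac{\partial_vr^2}{b'},\quad\log\frac{r^2}{a+b}\ =\ O(r^2e^{-\gamma v}).
\end{equation}

We claim that $X$ and $Y$ have a common limit at $P$. Let $m$ and $M$ be the infimum and supremum of both functions on the square $0\le a,b\le\rho$, with $P$ removed. Put $x=X-m\ge0$ and $y=Y-m\ge0$. Where $a+b\ge\rho/2$, Eqs.~(\ref{XY}) and (\ref{ab}) give
\begin{equation}
-\partial_bx\ge\frac{cy-Cx}{\rho}-C,\qquad-\partial_ay\ge\frac{cx-Cy}{\rho}-C.
\end{equation}
Let $\bar x$ be the mean of $x(a,\rho)$ over $\rho/2\le a\le\rho$. We integrate these inequalities toward smaller $a$ and $b$ in three steps.
\begin{itemize}
\item For $a\ge\rho/2$, the first gives $x(a,b)\ge c\,x(a,\rho)-C\rho$.
\item The second then gives $y\ge c\bar x-C\rho$ on $a=\rho/2$, and also for $a\le\rho/2\le b$.
\item The first, used again, gives $x\ge c\bar x-C\rho$ on $b=\rho/2$ for $a\le\rho/2$.
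\end{itemize}
By (\ref{maxp}) it follows that $x,y\ge c\bar x-C\rho$ on the square of side $\rho/2$. The same reasoning applies to $M-X$ and $M-Y$, with $\bar x$ replaced by $M-m-\bar x$. Adding the two results shows that halving $\rho$ reduces the oscillation $M-m$ to at most $(1-c)(M-m)+C\rho$. (This is Doeblin's classical argument.) The oscillation therefore tends to zero, locally uniformly in $P$.

Consequently $X$ and $Y$ extend continuously to $S$ with a common value $\Sigma$, and $\phi\approx-\Sigma\log r$ there. Since $F(0)=G(0)=1$, Eq.~(\ref{main}) yields
\begin{equation}\label{Sigma}
\Sigma=(\sigma+\tilde\sigma)[1+o(1)]\qquad\text{as }T\to\infty\text{ on }S.
\end{equation}

The Kasner exponents are the limits of the principal curvatures of the surfaces $r={\rm const.}$, normalized to have unit sum. The unit normal is $n=\sqrt N\,\nabla r$, and each angular direction contracts at the rate $1/(r\sqrt N)$. By (\ref{req}) and (\ref{Neq}), the remaining direction contracts at $\frac14(X^2+Y^2)-\frac12(1+h)$ times this rate. As $h\to0$ on $S$, the limits exist and equal
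\begin{equation}\label{kasner}
p_2=p_3=\frac2{\Sigma^2+3},\qquad p_1=1-2p_2.
\end{equation}
In Setting I, Eq.~(\ref{Sigma}) gives $\Sigma^2=\alpha v[1+o(1)]$. This proves our first result,
\begin{equation}
\lim_{v\to\infty}vp_2=\frac2\alpha,
\end{equation}
with $\alpha$ given by (\ref{alpha}).

We turn next to the curvature in Setting I. In our variables the exact Kretschmann scalar (see also Ref.~\cite{Chesler}) is
\begin{equation}
K=\frac4{N^2r^4}\left\{\left(1-XY+N-\frac{2NQ^2}{r^2}\right)^2+X^2Y^2+(1+h)^2+(1+N)^2\right\}.
\end{equation}
The quantity in braces lies between $1$ and a power of $v$. Integrating (\ref{Neq}) inwards from $u=u_0$ therefore gives
\begin{equation}
\log K=2\kappa v[1+o(1)]+2\int X^2dt+O(|\log r|).
\end{equation}
The integral can be done in closed form. Eqs.~(\ref{ode}) imply that
\begin{equation}
E(z)\equiv F^2+\frac{G^2-F^2}{z}\qquad\text{obeys}\qquad zE'=-2\delta F^2,\qquad E(\infty)=g^2.
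\end{equation}
Hence $2\int\hat X^2dt=(2p-1)\sigma^2[E(z)-g^2+o(1)]$. The $g^2$ term cancels $2\kappa v$.

As $z\to0$ we have $I=\log(4/z)-\psi(1+\delta)+\psi(1)+o(1)$, with $\psi$ the digamma function, and $E=1+2\delta I+o(1)$. Since also $E\ge g^2$, it follows that $1+|\log r|=o(vE)$ uniformly in $r$. The errors coming from (\ref{main}) are thus of relative size $O(\epsilon)+o(1)$, and $\epsilon$ is arbitrary. We conclude that, uniformly in $r$,
\begin{equation}\label{K}
\log K=(2p-1)\,\alpha v\,E(r^2/r_{\rm c}^2)\,[1+o(1)].
\end{equation}

For $r\gg r_{\rm c}$, Eq.~(\ref{K}) is the familiar $\log K\approx2\kappa v$. For $r\ll r_{\rm c}$ it becomes
\begin{equation}\label{Ksmall}
\log K\approx\alpha v\left[2\log\frac{2r_{\rm c}}{r}+2p-1-\psi(1+\delta)+\psi(1)\right].
\end{equation}
Evidently the power $r^{-2\alpha v}$ in (\ref{old}) must be replaced by $(r/r_{\rm c})^{-2\alpha v}$. This changes $\log K$ by a term of order $v\log v$. The remaining exponential changes as well: for $p=4$, $e^{2\kappa v}$ is replaced by approximately $e^{56\kappa v}$.

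\subsection{The next order}
\label{sec:next}

Ref.~\cite{Chesler} found that its data for $\Sigma$ are well fitted by a multiple of $\sqrt v$ plus a constant. We can derive this form too. Consider Setting I with $p\ge1$, and suppose the $o(1)$ terms in (\ref{bc}) are $O(v^{-\eta})$ with $1/2<\eta\le1$. The same is then true in (\ref{W}). In the past of $P$ define the one-form
\begin{equation}
\omega=\sqrt{a/b}\;\partial_v\phi\,dv-\sqrt{b/a}\;\partial_u\phi\,du.
\end{equation}
If $r^2$ were exactly $a+b$, the wave equation (\ref{wave}) would say that $d\omega=0$. Keeping the errors (\ref{ab}) and using (\ref{poly}), we find instead
\begin{equation}
|d\omega|\le Cv^pe^{-\gamma v}\,\frac{|da\,db|}{\sqrt{ab}}.
\end{equation}
The form $\omega$ vanishes along $a=0$ and along $b=0$. Its integral over the curve $a+b=\rho$ tends to $\frac12\Sigma\int_0^\rho db/\sqrt{b(\rho-b)}=\pi\Sigma/2$ as $\rho\to0$. Stokes' theorem in the region $v\ge\bar v$ therefore gives
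\begin{equation}\label{abel}
\frac\pi2\Sigma(P)=\int_{\bar v}^{v_P}\sqrt{\frac{a(u_0)}{b(v)}}\,\partial_v\phi(u_0,v)\,dv+\int_{u_0}^{u_P}\sqrt{\frac{b(\bar v)}{a(u)}}\,\partial_u\phi(u,\bar v)\,du+O(e^{-\gamma\bar v/2}).
\end{equation}
This is Yurtsever's formula \cite{Yurtsever}, with an error term due to $h$.

Hold $\bar v$ fixed and let $v_P\to\infty$. The second integral converges, because $u_P\to u_*$, $a(u)\to r(u,\infty)^2$ and $a\ge c(u_P-u)$. In the first, (\ref{W}) and (\ref{cons}) give $b=w(v^{1-2p}-v_P^{1-2p})[1+O(v^{-\eta})]$. The integrand is then
\begin{equation}
\sqrt{\frac{\kappa(2p-1)}{2v}}\;\frac{1+O(v^{-\eta})}{\sqrt{1-(v/v_P)^{2p-1}}}.
\end{equation}
The integral of the leading term from $0$ to $v_P$ is a Beta function, equal to $\frac\pi2\sqrt{\alpha v_P}$. This provides an independent derivation of (\ref{alpha}). The part from $0$ to $\bar v$ converges as $v_P\to\infty$, and the correction term contributes $O(\bar v^{1/2-\eta})$.

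Hence the upper and lower limits of $\Sigma-\sqrt{\alpha v}$ are finite and differ by $O(\bar v^{1/2-\eta})$. Since $\bar v$ is arbitrary, there is a constant $\Sigma_0$ with
\begin{equation}\label{next}
\Sigma=\sqrt{\alpha v}+\Sigma_0+o(1).
\end{equation}

\section{The threshold for a spacelike singularity}
\label{sec:threshold}

\subsection{Setup}

We now work in Setting II. Until stated otherwise, $\tilde A$ can have either sign. Let $r_0=r(u_0,v_0)$. Integrating $\partial_u\partial_vr^2$ over the past of a point gives
\begin{equation}\label{Delta}
\Delta(u,v)\equiv r^2-U-W=r_R^2+r_L^2-r_0^2+\int_{u_0}^u\!\int_{v_0}^v\partial_u\partial_vr^2.
\end{equation}
In a controlled region the integrand is $O(e^{-\gamma T})$. For the critical solution $\Delta\to0$ as $u,v\to\infty$. How does $\Delta$ respond to a change in $s$?

Let a dot denote $\partial_s$ at fixed $u,v$, and write $\varrho\equiv r^2$. Consider a region which contains its past and has $r\ge T^{-2p}$ for $T\ge T_1$. It is controlled. By (\ref{cons}) and (\ref{poly}), the quantities $1/r$, $|\partial_u\varrho|^{\pm1}$, $|\partial_v\varrho|^{\pm1}$, $|\partial_u\phi|$ and $|\partial_v\phi|$ are all bounded by a power of $T$. We write $\Pi(T)$ for any bound of the form $CT^n$. Let $\mathcal M(T)$ be the supremum of $1+|\dot\varrho|+|\partial_u\dot\varrho|+|\partial_v\dot\varrho|$ over the part of the region with $u+v\le T$. We vary the equations of motion one at a time.

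First, varying (\ref{wave}) shows that $(D_-\dot\phi,D_+\dot\phi)$ obeys (\ref{lin}) with
\begin{equation}
f_\pm=-\frac{2r^2\left(2\dot\varrho\,\partial_u\partial_v\phi+\partial_u\dot\varrho\,\partial_v\phi+\partial_v\dot\varrho\,\partial_u\phi\right)}{\partial_u\varrho\,\partial_v\varrho}.
\end{equation}
Thus $|f_\pm|\le r^2\Pi\mathcal M$, and (\ref{maxp}) gives $|\partial_u\dot\phi|+|\partial_v\dot\phi|\le\Pi\mathcal M$.

Second, Eq.~(\ref{rayu}) can be written $\partial_u\log(\Omega^2/|\partial_ur|)=-2\varrho(\partial_u\phi)^2/|\partial_u\varrho|$. Varying it and integrating from $u_0$ gives $|\partial_s\log\Omega^2|\le\Pi\mathcal M$.

Third, varying (\ref{req}) gives $|\partial_u\partial_v\dot\varrho|\le e^{-\gamma T}\Pi\mathcal M$. Integrating this from the two initial rays, we obtain
\begin{equation}
\mathcal M(T)\le\Pi(T)+\int^Te^{-\gamma T'}\Pi(T')\mathcal M(T')\,dT'.
\end{equation}
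Gronwall's inequality now implies
\begin{equation}\label{var}
|\dot\varrho|\le\Pi(T),\qquad|\partial_u\partial_v\dot\varrho|\le Ce^{-\gamma T/2}.
\end{equation}

In particular the number
\begin{equation}\label{mu1}
\mu_1\equiv\left[\partial_s(r_R^2+r_L^2-r_0^2)+\int_{u_0}^\infty\!\int_{v_0}^\infty\partial_u\partial_v\dot\varrho\,\right]_{s=0}
\end{equation}
is finite. We say that the family crosses the threshold \textit{transversally} if $\mu_1\ne0$. We assume this from now on, and set $\mu\equiv\mu_1s$.

Let $\Lambda\equiv(\log|s|)^2$ and consider the square $u,v\le\Lambda$. As the parameter moves from $0$ to $s$, Eq.~(\ref{var}) allows $r^2$ to change there by at most $|s|\Pi(\Lambda)$. This is much smaller than $\Lambda^{1-2p}$. A continuity argument therefore shows that all the intermediate solutions exist on the square and obey (\ref{lower}), with $c$ halved. By (\ref{Delta}), (\ref{var}) and dominated convergence, $\Delta(\Lambda,\Lambda)$ changes by $\mu+o(s)$. Its value for the critical solution is $O(e^{-\gamma\Lambda})=o(s)$. Beyond the square, the further contribution to (\ref{Delta}) is also $O(e^{-\gamma\Lambda})$. We conclude that as $s\to0$,
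\begin{equation}\label{r2}
r^2=U(u)+W(v)+\mu[1+o(1)]\qquad\text{for }u,v\ge\Lambda,
\end{equation}
uniformly in any controlled region.

\subsection{Results}

Note first that $U(\Lambda)\gg|\mu|$. So long as the strip $u\le\Lambda$ is controlled, (\ref{r2}) and the monotonicity of $r$ give $r^2\ge U(\Lambda)/2$ in it. For $v\ge\Lambda$ this implies $r>T^{-2p}$, which in turn keeps the strip controlled. By continuity the strip extends to $v=\infty$, so $u_*>\Lambda$. Likewise $v_*>\Lambda$.

Suppose $\mu>0$. Then (\ref{r2}) gives $r^2\ge U+W\ge cT^{1-2p}$ for $u,v\ge\Lambda$. The same continuity argument shows that the solution exists and is controlled for all $u$ and $v$. The two branches of the CH meet on a sphere of radius
\begin{equation}\label{rb}
r_{\rm b}=\sqrt\mu\,[1+o(1)],
\end{equation}
and there is no $r=0$ singularity. This is the first law in (\ref{crit}).

Suppose instead $\mu<0$. By (\ref{lower}) the region $u\le u_*$ is controlled. If $u_*$ were infinite, (\ref{r2}) would eventually make $r^2$ negative. Hence $u_*$ is finite, and $r(u_*,\infty)=0$ gives $U(u_*)=|\mu|[1+o(1)]$. The mirror image statement holds too. Thus the branches of the CH contract to $r=0$ at
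\begin{equation}\label{ustar}
u_*=\left(\frac{\tilde w}{|\mu|}\right)^{1/(2p-1)}[1+o(1)],\qquad v_*=\left(\frac{w}{|\mu|}\right)^{1/(2p-1)}[1+o(1)].
\end{equation}

Finally, suppose that $\mu<0$ and that the tails have the same sign. By Sec.~\ref{sec:boot} the whole development is controlled. By Sec.~\ref{sec:sing} its $r=0$ boundary is a single spacelike curve $S$, running from $(u_*,\infty)$ to $(\infty,v_*)$. Eqs.~(\ref{r2}) and (\ref{Sigma}) give, uniformly on $S$ as $s\to0$,
\begin{equation}
U+W=|\mu|[1+o(1)],\qquad\Sigma=\left(\sqrt{\alpha v}+\sqrt{\tilde\alpha u}\right)[1+o(1)].
\end{equation}
Label the points of $S$ by $\xi\equiv W/(U+W)$, which runs from $0$ at one junction to $1$ at the other. Then (\ref{kasner}) becomes
\begin{equation}\label{p2prof}
p_2=\frac{2\,|\mu|^{1/(2p-1)}}{\left[\beta\,\xi^{-\delta}+\tilde\beta\,(1-\xi)^{-\delta}\right]^2}\,[1+o(1)].
\end{equation}
All three Kasner exponents are positive on the whole of $S$. The denominator is smallest when $\xi/(1-\xi)=(\beta/\tilde\beta)^{1/(1+\delta)}$, and hence
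\begin{equation}\label{p2max}
\max_Sp_2=\frac{2\,|\mu|^{1/(2p-1)}}{\left[\beta^{1/(1+\delta)}+\tilde\beta^{1/(1+\delta)}\right]^{2+2\delta}}\,[1+o(1)].
\end{equation}
This is the second law in (\ref{crit}).

\subsection{Examples}
\label{sec:examples}

Do critical data with $\mu_1\neq0$ exist? Take $u_0=v_0=1$, and on the outgoing ray set
\begin{equation}
r^2=R+wv^{1-2p},\qquad r\,\partial_v\phi=Av^{-p},\qquad\Omega^2=\lambda\,|\partial_vr|\,e^{-\kappa(v-1)},
\end{equation}
with $w$ as in (\ref{W}). Use the mirror image on the infalling ray. These data solve (\ref{rayu}) and (\ref{rayv}) identically. For small $\lambda>0$ and $w/2\le R\le3w$, Eq.~(\ref{req}) shows that they are trapped and obey (\ref{bc}) uniformly.

The bounds of Sec.~\ref{sec:outer} on $\Omega^2$ and $N$ now carry a factor of $\lambda$, with all other constants independent of $\lambda$. So wherever (\ref{lower}) holds in the past of a point, (\ref{Delta}) reads
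\begin{equation}
r^2=U+W+R-w+O(\lambda).
\end{equation}
It follows that for $R=3w$ the radius is bounded away from zero for all $u,v$, whereas for $R=w/2$ it is not.

Being bounded away from zero is an open condition on $R$. To see this, choose a late point with $r^2>4(U+W)$. This inequality survives small changes of $R$, and rule (ii) of Sec.~\ref{sec:outer} and its mirror image then bound $r$ from below everywhere.

Let $R_*$ be the largest value of $R$ at which the condition fails. For $R>R_*$, rule (i) and its mirror image give $r^2\ge W/2$ at large $v$ and $r^2\ge U/2$ at large $u$, uniformly in $R$. These bounds pass to the limit $R\to R_*$. The solution with $R=R_*$ therefore has $u_*=\infty$ and $\inf r=0$, so it is critical. With $s=R-R_*$, the first term in (\ref{mu1}) equals $1$ and the integral is $O(\lambda)$. Thus $\mu_1\ne0$ for small $\lambda$.

\section{Discussion}
\label{sec:disc}

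We have shown that the late time approximation of Refs.~\cite{CNC,Chesler} is valid down to $r=0$, and we have computed its leading behavior exactly. Why does the amplitude of the tail drop out of $\alpha$? A stronger tail carries a larger scalar field inwards, but it also enlarges $r_{\rm c}$ by the same factor. Only the ratio of the two enters (\ref{Ydata}). The initial data first affect $\Sigma$ through subleading terms, such as the constant $\Sigma_0$ in (\ref{next}). This accounts for the observation of Ref.~\cite{Chesler} that changing the initial scalar profile changes the fitted constant but not the fitted coefficient of $\sqrt v$. For the values $\kappa=3.75$ and $p=2$ used there, Eq.~(\ref{alpha}) predicts $(\partial\Psi/\partial\log r)^2\approx\alpha v/4\pi\approx1.07\,v$ at the singularity. We have not carried out simulations.

The two critical exponents in (\ref{crit}) have different origins. The exponent $1/2$ reflects the linear dependence of $r^2$ on the data, and agrees with the numerical value of Refs.~\cite{Shao,Xin}. The exponent $1/(2p-1)$ is inherited from Price's Law. Just above threshold the tails need a time of order $|s|^{-1/(2p-1)}$ to focus the spheres to zero area, and $1/p_2$ grows in proportion to that time. The spacelike singularity is thus born with Kasner exponents close to $(1,0,0)$ along its entire length.

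Our results have three limitations. First, we assumed (\ref{bc}) on interior rays, and did not derive it from asymptotically flat Cauchy data. The examples of Sec.~\ref{sec:examples} are likewise interior solutions. Second, our scalar field is real and massless, so Ref.~\cite{VdM1} covers matter models which we do not. Third, we have not described the middle of the singularity when the two tails have opposite signs. In that case (\ref{rb}) and (\ref{ustar}) remain true, and the results of Setting I apply at each junction. However, the self-similar solution then predicts that $\Sigma$ changes sign between the junctions. Near its zero the argument of Sec.~\ref{sec:boot} fails, and the term $NQ^2/r^2$ need not be small. It would be interesting to know what structure forms there.

\end{document}
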